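\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}

\title[An Elementary Proof of Sharp Planar Stability]{Serrin's Problem under Dirichlet Perturbations: An Elementary Proof of Sharp Planar Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Om\subset\R^2$ be a bounded convex domain of area $\pi$, let $u_\Om$ solve $-\Delta u_\Om=1$ with constant normal derivative, and let $O(\Om)$ be the oscillation of $u_\Om$ on $\partial\Om$. Li, Xie and Yang proved that, when $O(\Om)$ is small,
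\[
R_\Om-r_\Om+\inf_{z\in\R^2}d_H(\Om,B_1(z))\le C\,O(\Om),
\]
where $R_\Om$ and $r_\Om$ are the circumradius and the inradius, and that the linear order is optimal. We give a short, self-contained proof of both statements, with computable constants. One tent-shaped test function excludes thin domains. Weinberger's $P$-function then produces a nonnegative harmonic function that is small at one point, which gives a linear estimate for the inner radius. A Rellich identity transfers this estimate to the outer radius. No rigidity theorem, weighted Poincar\'e inequality or blow-up argument is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Serrin~\cite{Serrin}, balls are the only bounded smooth domains in which $-\Delta u=1$ has a solution with constant Dirichlet data and constant Neumann data. Serrin used moving planes. Weinberger~\cite{Weinberger} derived the same result from a $P$-function and the Pohozaev identity, and Payne and Schaefer~\cite{PS} recast it as a mean value property. The theorem was extended to rough domains by Figalli and Zhang~\cite{FZ}. Other proofs are surveyed in~\cite{NT}.

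Most stability results keep the Dirichlet condition and perturb the Neumann condition; see for instance~\cite{ABR,BNST,CMV,Feldman,MP}. We consider the opposite perturbation, proposed by Li, Xie and Yang~\cite[Question~1]{LXY23} and studied by Magnanini, Molinarolo and Poggesi~\cite{MMP} as the \emph{reverse Serrin problem}.

Let $\Om\subset\R^2$ be a bounded convex domain with perimeter $P(\Om)$, inradius $r_\Om$ and circumradius $R_\Om$. Its \emph{Neumann torsion function} $u_\Om$ is the weak solution of
\[
\begin{cases}
-\Delta u_\Om=1&\text{in }\Om,\\
\partial_\nu u_\Om=-|\Om|/P(\Om)&\text{on }\partial\Om.
\end{cases}
\]
It is unique up to an additive constant and continuous on $\overline\Om$. Set
\[
O(\Om):=\osc_{\partial\Om}u_\Om=\max_{\partial\Om}u_\Om-\min_{\partial\Om}u_\Om .
\]
Our purpose is to give a simple proof of the following theorem of Li, Xie and Yang~\cite[Theorem~1.3]{LXY26}, here with an explicit threshold.

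\begin{theorem}\label{thm:main}
Let $\delta_0=1/20000$. There is a universal constant $C>1$ such that
\begin{equation}\label{eq:main}
R_\Om-r_\Om+\inf_{z\in\R^2}d_H(\Om,B_1(z))\le C\,O(\Om)
\end{equation}
for every bounded convex domain $\Om\subset\R^2$ with $|\Om|=\pi$ and $O(\Om)\le\delta_0$. The linear order cannot be improved: as $t\to0$, the ellipses $\Om_t$ with semi-axes $e^t$ and $e^{-t}$ satisfy
\begin{equation}\label{eq:sharp}
O(\Om_t)=\frac{|t|}2+o(|t|),\qquad R_{\Om_t}-r_{\Om_t}=2|t|+o(|t|).
\end{equation}
\end{theorem}

The qualitative result \cite[Theorem~1.2]{LXY26} is an immediate consequence.

\begin{corollary}
If $\Om_k\subset\R^2$ are bounded convex domains of area $\pi$ and $O(\Om_k)\to0$, then suitable translates of $\Om_k$ converge to the unit disk in the Hausdorff distance.
\end{corollary}

The analogous statement fails in dimensions $n\ge3$ and for nonconvex planar domains~\cite{LXY23,LXY26}. We do not revisit these examples, or the averaged deficit also studied in~\cite{LXY26}.

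The proof of \eqref{eq:main} has three steps. Put $\eps=2O(\Om)$ and $c=2|\Om|/P(\Om)$. Section~\ref{sec:thin} shows that $|\Om|\le C(r_\Om^2+\eps)$, which excludes thin domains. Now let $\rho_i$ and $\rho_e$ be the least and greatest distances from a maximum point of $u_\Om$ to $\partial\Om$. Section~\ref{sec:inner} proves the one-sided estimate $c-\rho_i\le C\eps$. Section~\ref{sec:proof} shows that one side is enough, because
\[
\rho_e-\rho_i\le2\eps+C\sqrt{(\rho_e-\rho_i)(c-\rho_i)}.
\]

\medskip
\noindent\textbf{Comparison with the proof of Li--Xie--Yang}

The proof in~\cite{LXY26}, the only earlier one known to us, bounds the diameter by representing the width of the domain as a superposition of tents and analysing boundary layers at the ends of a diameter. It then obtains a preliminary rate from the integral identity of~\cite{MMP}, an improved Poincar\'e inequality and a logarithmic interpolation inequality. The linear rate requires in addition a boundary growth estimate, proved by blow-up, and a weighted Hardy--Poincar\'e inequality. The $W^{1,p}$ theory of~\cite{GS} is used for nonsmooth domains, shape derivatives for optimality, and~\cite{FZ} for the qualitative result.

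None of these tools is needed below. We do keep three ideas from~\cite{LXY26}, and we prove each in the form we use:
\begin{itemize}
\item the gradient estimate of their Lemma~5.3, which is our Lemma~\ref{lem:Q};
\item testing the equation with a function of the coordinate along a diameter, together with the weighted length estimate in their Lemma~3.4;
\item the depth estimate of their Lemma~5.4, which is the first assertion of our Proposition~\ref{prop:inner}.
\end{itemize}
The new points are the choice of test function, which lets Bonnesen's inequality replace the boundary-layer analysis, and the passage from an $L^1$ bound on the $P$-function to $\rho_i$ and then to $\rho_e$.

\medskip
\noindent\textbf{Relation with Weinberger's method}

Lemma~\ref{lem:L1} is Weinberger's computation~\cite{Weinberger} with the boundary terms retained. Quantitative uses of that computation go back to~\cite{BNST}. Comparing the solution with a paraboloid centered at its extremum is a device of Magnanini and Poggesi~\cite{MP}, and harmonic functions built from $x\cdot\nabla u$ appear in~\cite{PS}. Lemma~\ref{lem:Rellich} is the classical Rellich inequality~\cite{Rellich,JK}. We also use Carath\'eodory's bound for the coefficients of a positive harmonic function and the variance bound of Bhatia and Davis~\cite{BD}. The short proofs of all these facts are included.

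\section{A gradient estimate and a Rellich inequality}\label{sec:prelim}

Until the approximation step in Section~\ref{sec:proof}, $\Om$ is a bounded convex domain with $C^\infty$ boundary and curvature $\kappa>0$. We write $P$, $D$ and $r$ for its perimeter, diameter and inradius, and set
\[
v:=2\Big(\max_{\partial\Om}u_\Om-u_\Om\Big),\qquad c:=\frac{2|\Om|}{P},\qquad \eps:=2O(\Om).
\]
Then $v\in C^\infty(\overline\Om)$ and
\[
\Delta v=2\ \text{ in }\Om,\qquad v_\nu=c\ \text{ on }\partial\Om,\qquad \min_{\partial\Om}v=0,\qquad\max_{\partial\Om}v=\eps .
\]
In particular, for every Lipschitz function $\varphi$,
\begin{equation}\label{eq:weak}
\int_\Om\nabla v\cdot\nabla\varphi\,dx=c\int_{\partial\Om}\varphi\,ds-2\int_\Om\varphi\,dx .
\end{equation}
The subscript $s$ denotes the arclength derivative along $\partial\Om$. The unit tangent $\tau$ and the outer normal $\nu$ satisfy $\nu_s=\kappa\tau$ and $\tau_s=-\kappa\nu$.

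We recall the classical inequalities
\[
2D<P\le\pi D,\qquad \tfrac12rP\le|\Om|\le rP-\pi r^2 .
\]
The lower bound for $|\Om|$ follows by integrating $(x-x_*)\cdot\nu\ge r$ over $\partial\Om$, where $x_*$ is the center of an inscribed disk. The upper bound is Bonnesen's inequality~\cite{Osserman}. To see it, note that $E_t=\{x\in\Om:\dist(x,\partial\Om)>t\}$ satisfies $E_t+B_t\subset\Om$, so $P(E_t)\le P-2\pi t$, and integrate over $0<t<r$. We shall use these inequalities in the form
\begin{equation}\label{eq:geom}
rD\le|\Om|\le\pi rD,\qquad cD<|\Om|,\qquad c\le2r-\frac{2r^2}{D}.
\end{equation}

Our version of the $P$-function is
\[
Q:=\frac{c^2-|\nabla v|^2}{2}+v .
\]

\begin{lemma}\label{lem:Q}
We have $Q\ge0$ in $\overline\Om$. Consequently,
\begin{equation}\label{eq:grad}
-\frac{c^2}2\le v\le\eps\ \text{ and }\ |\nabla v|^2\le c^2+2\eps\ \text{ in }\Om,\qquad v_s^2\le2v\ \text{ on }\partial\Om .
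\end{equation}
\end{lemma}

\begin{proof}
Since $\Delta Q=2-|\nabla^2v|^2\le2-\frac12(\Delta v)^2=0$, the minimum of $Q$ is attained at some $x_0\in\partial\Om$. Differentiating $\nabla v=c\nu+v_s\tau$ along the boundary gives
\[
\nabla^2v(\tau,\tau)=v_{ss}+c\kappa,\qquad\nabla^2v(\tau,\nu)=-\kappa v_s,
\]
and so $\nabla^2v(\nu,\nu)=2-v_{ss}-c\kappa$. Hence, on $\partial\Om$,
\[
Q=v-\tfrac12v_s^2,\qquad Q_s=v_s(1-v_{ss}),\qquad Q_\nu=c(v_{ss}-1)+\kappa(c^2+v_s^2).
\]
At $x_0$ we have $Q_\nu\le0$, which forces $v_{ss}<1$. Then $Q_s=0$ gives $v_s=0$, and $Q(x_0)=v(x_0)\ge0$. The bound $v\le\eps$ holds because $v$ is subharmonic, and the rest of \eqref{eq:grad} follows from $Q\ge0$.
\end{proof}

For a smooth function $U$ on $\overline\Om$, direct differentiation gives the Rellich--Pohozaev identity
\begin{equation}\label{eq:RP}
\diver X_U=(x\cdot\nabla U)\,\Delta U,\qquad\text{where }X_U:=(x\cdot\nabla U)\nabla U-\tfrac12|\nabla U|^2x .
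\end{equation}
When $0\in\Om$, we write
\[
\rho_i:=\min_{\partial\Om}|x|,\qquad\rho_e:=\max_{\partial\Om}|x|,\qquad\sigma:=x\cdot\nu\ \text{ on }\partial\Om .
\]
Convexity and the divergence theorem give
\begin{equation}\label{eq:sigma}
\rho_i\le\sigma\le\rho_e,\qquad\int_{\partial\Om}\sigma\,ds=2|\Om|=cP .
\end{equation}

\begin{lemma}\label{lem:Rellich}
If $0\in\Om$ and $U\in C^\infty(\overline\Om)$ is harmonic, then
\[
\osc_{\partial\Om}U\le\frac{\rho_e}{\rho_i}\sqrt P\,\|U_\nu\|_{L^2(\partial\Om)} .
\]
\end{lemma}

\begin{proof}
All norms are taken in $L^2(\partial\Om)$. Integrating \eqref{eq:RP}, we get
\[
\rho_i\|\nabla U\|^2\le\int_{\partial\Om}\sigma|\nabla U|^2\,ds=2\int_{\partial\Om}(x\cdot\nabla U)U_\nu\,ds\le2\rho_e\|\nabla U\|\,\|U_\nu\| .
\]
It remains to note that $\osc_{\partial\Om}U\le\frac12\int_{\partial\Om}|U_s|\,ds\le\frac12\sqrt P\,\|\nabla U\|$.
\end{proof}

\section{Small boundary oscillation excludes thin domains}\label{sec:thin}

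In this section we prove the following scale-invariant inequality.

\begin{proposition}\label{prop:thin}
We have $rD\le800\,(r^2+\eps)$.
\end{proposition}

\begin{proof}
Choose coordinates in which $(0,0)$ and $(D,0)$ are the endpoints of a diameter. Then
\[
\Om=\{0<x_1<D,\ -f_-(x_1)<x_2<f_+(x_1)\},
\]
where $f_\pm\ge0$ are concave and vanish at $0$ and $D$. Let $w=f_++f_-$ be the width function and $H=\max f_++\max f_-$ the height of $\Om$. Concavity gives $|\Om|\ge DH/2$, and the inscribed disk gives $\max w\ge2r$. By \eqref{eq:geom},
\begin{equation}\label{eq:H}
H\le2\pi r,\qquad\max w-c\ge\frac{2r^2}{D}.
\end{equation}

Thus $I:=\{w>c\}$ is a nonempty interval $(\alpha,\beta)\subset(0,D)$. We claim that $|I|\ge D/2$. If not, put $a=\min\{\alpha,D/2\}$. Neither $a$ nor $a+D/2$ lies in $I$, and these are the midpoints of $[0,2a]$ and $[2a,D]$. By concavity,
\[
|\Om|=\int_0^Dw\le2a\,w(a)+(D-2a)\,w(a+D/2)\le cD,
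\]
which contradicts \eqref{eq:geom}.

Our test function is the tent $\psi(x_1):=\dist(x_1,\R\setminus I)$. Inserting it in \eqref{eq:weak} and subtracting $2c\int_I\psi$ from both the area term and the boundary term, we obtain
\begin{equation}\label{eq:test}
2\int_I\psi\,(w-c)=c\sum_\pm\int_I\psi\Big(\sqrt{1+(f_\pm')^2}-1\Big)-\int_\Om\psi'\,\partial_1v\,dx .
\end{equation}
We estimate the three terms in turn.

On $I$ the function $w-c$ is positive and concave, so $w-c\ge(\max w-c)\,\psi/|I|$ there. Since $\int_I\psi^2=|I|^3/12$, it follows from \eqref{eq:H} that
\[
2\int_I\psi\,(w-c)\ge\frac{4r^2}{D}\cdot\frac{|I|^2}{12}\ge\frac{r^2D}{12}.
\]

Next, concavity gives $\min\{x_1,D-x_1\}\,|f_\pm'|\le f_\pm$, hence $\psi|f_\pm'|\le f_\pm$. Using $\sqrt{1+y^2}-1\le y^2/2$, we find
\[
\sum_\pm\int_I\psi\Big(\sqrt{1+(f_\pm')^2}-1\Big)\le\frac12\sum_\pm\int_0^Df_\pm|f_\pm'|=\frac12\sum_\pm(\max f_\pm)^2\le\frac{H^2}2 .
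\]

Finally, on each horizontal chord of $\Om$, the derivative $\psi'$ equals $1$ on at most one interval, equals $-1$ on at most one interval, and vanishes almost everywhere else. Integrating along the chords and using \eqref{eq:grad},
\[
\Big|\int_\Om\psi'\,\partial_1v\,dx\Big|\le2H\osc_\Om v\le H(2\eps+c^2).
\]

Since $c\le2r$ and $H\le2\pi r$, identity \eqref{eq:test} now yields
\[
\frac{r^2D}{12}\le4\pi^2r^3+2\pi r\,(2\eps+4r^2).
\]
The proposition follows, because $48\pi^2+96\pi<800$.
\end{proof}

\begin{corollary}\label{cor:geom}
If $|\Om|=\pi$ and $\eps\le1/6400$, then $r\ge1/40$, $D\le40\pi$ and $\eps\le r^2/4$.
\end{corollary}

\begin{proof}
By \eqref{eq:geom}, $1\le rD\le\pi$. Proposition~\ref{prop:thin} gives $1\le800r^2+1/8$, so $r\ge1/40$. The other two bounds follow.
\end{proof}

\section{A linear estimate for the inner radius}\label{sec:inner}

Since $v_\nu>0$, the minimum of $v$ over $\overline\Om$ is attained in $\Om$. In this section the origin is placed at a minimum point. Our goal is the following estimate.

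\begin{proposition}\label{prop:inner}
If $\eps\le r^2/4$, then
\[
\rho_i\ge\frac r{12}\qquad\text{and}\qquad c^2-\rho_i^2\le\frac{60\,|\Om|}{\pi\rho_i^2}\,\eps .
\]
\end{proposition}

We first show that $Q$ is small on average.

\begin{lemma}\label{lem:L1}
We have $\int_\Om Q\,dx\le3|\Om|\,\eps$.
\end{lemma}

\begin{proof}
Let $Z=(2v+c^2/2)\,x-v\nabla v-X_v$. By \eqref{eq:RP}, $\diver Z=2v+c^2-|\nabla v|^2=2Q$. On $\partial\Om$ we have $x\cdot\nabla v=c\sigma+v_s\,x\cdot\tau$ and $(x\cdot\tau)_s=1-\kappa\sigma$, so
\[
Z\cdot\nu=\sigma\big(2v+\tfrac12v_s^2\big)-cv-c\,v_s\,x\cdot\tau=\sigma\big(2v+\tfrac12v_s^2-c\kappa v\big)-c\,(v\,x\cdot\tau)_s .
\]
The last term has integral zero. Moreover $\sigma>0$, $\kappa v\ge0$, and $\frac12v_s^2\le v\le\eps$ by \eqref{eq:grad}. Hence
\[
2\int_\Om Q\,dx\le3\eps\int_{\partial\Om}\sigma\,ds=6|\Om|\,\eps.\qedhere
\]
\end{proof}

Now define
\begin{equation}\label{eq:h}
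h:=v-v(0)-\tfrac12|x|^2,\qquad g:=x\cdot\nabla h-h .
\end{equation}
Both functions are harmonic and vanish at the origin together with their gradients. Substituting $\nabla v=x+\nabla h$ in the definition of $Q$ gives the key identity
\begin{equation}\label{eq:key}
Q=Q(0)-g-\tfrac12|\nabla h|^2,\qquad Q(0)=\tfrac12c^2+v(0).
\end{equation}
The next lemma draws two consequences from \eqref{eq:key} and the sign of $Q$.

\begin{lemma}\label{lem:center}
We have
\[
Q(0)\le\frac{2}{\pi\rho_i^2}\int_\Om Q\,dx\qquad\text{and}\qquad c^2-\rho_i^2\le10\,Q(0).
\]
\end{lemma}

\begin{proof}
Write $\rho=\rho_i$ and $\zeta=x_1+ix_2$. In $B_\rho\subset\Om$ we can expand
\[
h=\operatorname{Re}\sum_{k\ge2}a_k\zeta^k,\qquad g=\operatorname{Re}\sum_{k\ge2}(k-1)a_k\zeta^k,\qquad|\nabla h|=\Big|\sum_{k\ge2}ka_k\zeta^{k-1}\Big| .
\]
By \eqref{eq:key} and Parseval's identity, the mean of $Q$ over the circle $|x|^2=t$ is
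\[
m(t)=Q(0)-\frac12\sum_{k\ge2}k^2|a_k|^2t^{k-1},\qquad0\le t<\rho^2 .
\]
This function is concave, and it is nonnegative by Lemma~\ref{lem:Q}. Therefore $m(t)\ge(1-t/\rho^2)\,Q(0)$, and
\[
\int_\Om Q\,dx\ge\int_{B_\rho}Q\,dx=\pi\int_0^{\rho^2}m(t)\,dt\ge\frac{\pi\rho^2}{2}\,Q(0).
\]
This is the first inequality.

For the second, observe that $Q(0)-g=Q+\frac12|\nabla h|^2$ is a \emph{nonnegative} harmonic function. On every circle about the origin in $B_\rho$, its Fourier coefficients are bounded in modulus by its mean $Q(0)$. Thus $(k-1)|a_k|\rho^k\le2Q(0)$ for all $k\ge2$. Let $x_0\in\partial\Om$ satisfy $|x_0|=\rho$. For $0\le t\le1/2$ we obtain
\[
g(tx_0)\le2Q(0)\sum_{k\ge2}t^k\le4Q(0)\,t^2 .
\]
The same bound holds for $1/2\le t\le1$, since $g\le Q(0)$. Consequently,
\[
h(x_0)=\int_0^1\frac{d}{dt}\,\frac{h(tx_0)}{t}\,dt=\int_0^1\frac{g(tx_0)}{t^2}\,dt\le4Q(0).
\]
On the other hand, $v(x_0)\ge0$ gives
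\[
h(x_0)\ge-v(0)-\tfrac12\rho^2=\tfrac12(c^2-\rho^2)-Q(0).
\]
Comparing the two bounds completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inner}]
Let $B_r(x_*)\subset\Om$. The function $v-\frac12|x-x_*|^2$ is harmonic and is at most $\eps-r^2/2$ on $\partial B_r(x_*)$. Hence
\[
v(0)\le v(x_*)\le\eps-\frac{r^2}2\le-\frac{r^2}4 .
\]
By \eqref{eq:grad} and $c\le2r$, we have $|\nabla v|\le3r$. Since $v\ge0$ on $\partial\Om$, it follows that $3r\rho_i\ge r^2/4$, which is the first assertion. The second is the combination of Lemmas~\ref{lem:L1} and~\ref{lem:center}.
\end{proof}

\section{From the inner radius to sharp stability: proof of Theorem~\ref{thm:main}}\label{sec:proof}

We can now prove the theorem. Below, $C$ denotes a universal constant that may change from line to line.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: smooth domains.} Let $\Om$ be as in Section~\ref{sec:prelim}, with $|\Om|=\pi$ and $\eps\le1/6400$. Place the origin at a minimum point of $v$ and set $\eta=\rho_e-\rho_i$. Since $B_{\rho_i}\subset\Om\subset B_{\rho_e}$, we have $\rho_i\le1\le\rho_e$. By \eqref{eq:sigma}, $\rho_i\le c\le\rho_e$. Corollary~\ref{cor:geom} and Proposition~\ref{prop:inner} give
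\begin{equation}\label{eq:bounds}
\rho_i\ge\frac1{480},\qquad\rho_e\le40\pi,\qquad P\le40\pi^2,\qquad c-\rho_i\le\frac{30\,\eps}{\rho_i^3}\le C\eps .
\end{equation}

The harmonic function $h$ in \eqref{eq:h} satisfies $h_\nu=c-\sigma$. By \eqref{eq:sigma}, $\sigma$ has mean $c$ and takes values in $[\rho_i,\rho_e]$. Therefore
\[
\int_{\partial\Om}h_\nu^2\,ds=\int_{\partial\Om}(\sigma-c)(\sigma-\rho_i)\,ds\le P\,(\rho_e-c)(c-\rho_i)\le C\eta\eps .
\]
Lemma~\ref{lem:Rellich} and \eqref{eq:bounds} now give $\osc_{\partial\Om}h\le C\sqrt{\eta\eps}$. Since $\frac12|x|^2=v-v(0)-h$, we conclude that
\[
\eta\le\rho_e^2-\rho_i^2\le2\osc_{\partial\Om}v+2\osc_{\partial\Om}h\le2\eps+C\sqrt{\eta\eps}.
\]
By Young's inequality, $\eta\le C\eps$. Both $R_\Om-r_\Om$ and $d_H(\Om,B_1(0))$ are at most $\eta$, so \eqref{eq:main} holds for $\Om$.

\smallskip
\emph{Step 2: arbitrary convex domains.} Let $|\Om|=\pi$ and $O(\Om)\le\delta_0$. Mollifying the support function of $\Om$, adding a small positive constant and rescaling, we obtain smooth convex domains $\Om_j$ of area $\pi$ and positive curvature that converge to $\Om$ in the Hausdorff distance. Let $v_j,c_j,\eps_j,D_j$ be the associated quantities, and let $L_j=\max_{\overline{\Om_j}}|\nabla v_j|$. Since $\eps_j\le D_jL_j$, estimate \eqref{eq:grad} gives
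\[
L_j^2\le c_j^2+2D_jL_j,
\]
so the $L_j$ are bounded.

Extend each $v_j$ to an $L_j$-Lipschitz function on $\R^2$. Each $v_j$ vanishes somewhere on $\partial\Om_j$. Hence, along a subsequence, $v_j$ converges locally uniformly to a Lipschitz function $v$, and $\nabla v_j\to\nabla v$ weakly-$*$ in $L^\infty$. Hausdorff convergence of convex domains implies that $\chi_{\Om_j}\to\chi_\Om$ in $L^1$, that $P(\Om_j)\to P(\Om)$, and that arclength on $\partial\Om_j$ converges weakly to arclength on $\partial\Om$. So we may pass to the limit in \eqref{eq:weak} for every $\varphi\in C_c^\infty(\R^2)$. By uniqueness of weak solutions, $v+2u_\Om$ is constant on $\overline\Om$.

The boundaries also converge in the Hausdorff distance, and therefore
\[
\eps_j\to\osc_{\partial\Om}v=2O(\Om)<\frac1{6400}.
\]
Thus Step~1 applies to $\Om_j$ for large $j$. The left-hand side of \eqref{eq:main} is continuous under Hausdorff convergence of convex domains, so \eqref{eq:main} holds for $\Om$.

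\smallskip
\emph{Step 3: optimality.} Let $|t|\le1$ and $\Om_t=\{e^{-2t}x_1^2+e^{2t}x_2^2<1\}$. This domain is smooth, strictly convex and centrally symmetric. It has area $\pi$, and $R_{\Om_t}-r_{\Om_t}=2\sinh|t|$. The polynomial
\[
V=\frac{e^{-t}x_1^2+e^tx_2^2}{2\cosh t}
\]
satisfies $\Delta V=2$. At the boundary point $(e^t\cos\theta,e^{-t}\sin\theta)$,
\[
V=\frac{1+\tanh t\,\cos2\theta}{2},\qquad\nabla V=\frac{(\cos\theta,\sin\theta)}{\cosh t}.
\]
The normal at this point has the direction of $(e^{-t}\cos\theta,e^t\sin\theta)$, so it makes an angle at most $C|t|$ with $\nabla V$. Hence $|V_\nu-1|\le Ct^2$.

Let $v$ and $c$ be associated with $\Om_t$. By the divergence theorem, $c$ is the boundary mean of $V_\nu$. The harmonic function $v-V$ therefore satisfies $|(v-V)_\nu|\le Ct^2$, and Lemma~\ref{lem:Rellich} gives $\osc_{\partial\Om_t}(v-V)\le Ct^2$. Since $\osc_{\partial\Om_t}V=\tanh|t|$, we obtain
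\[
\big|\,2O(\Om_t)-\tanh|t|\,\big|\le Ct^2 .
\]
This proves \eqref{eq:sharp} and completes the proof.
\end{proof}

\end{document}
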